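\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amscd, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CH}{CH}

\title{On the $\A^1$-connectivity of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the space $\exp X$ of non-empty finite subsets of a smooth, geometrically connected variety is $\A^1$-contractible. For a pointed projective curve of genus $g\ge 1$, the space $\exp_k X$ is $\A^1$-$n$-connected when $k\ge (2n+3)g$ and, if the Jacobian is simple, for no other $k$. The motive of the Ran space of such a curve becomes trivial once the primes up to $g+1$ are inverted, and in general each of these primes is needed.
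\end{abstract}
\maketitle

\section{Introduction and the statement of the results}

The non-empty subsets with at most $k$ points in a topological space $X$ form a space $\exp_k X$, first considered by Borsuk and Ulam \cite{BU}. There are two basic facts about its homotopy type. For a connected cell complex $X$, the union $\exp X$ of these spaces is contractible. For an $m$-connected one, $\exp_k X$ is $(k+m-2)$-connected; this is due to Tuffley \cite{T} for $m\le 1$ and to Mostovoy and Sadykov \cite{MS} in general.

The principal applications of finite subset spaces concern algebraic varieties. The work of Beilinson and Drinfeld \cite{BD} and of Gaitsgory \cite{G} rests on the first fact, transplanted to de Rham or $\ell$-adic homology. These theories regard a connected variety as connected, so the topological proof applies. Chow groups and algebraic $K$-theory do not, and neither does the $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV}, which underlies them all: no two points of a curve of positive genus are joined by a path. In this note we find out what becomes of the two facts in that theory.

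Let $F$ be a perfect field. A \emph{variety} will be a smooth, separated, geometrically connected $F$-scheme of finite type. For a variety $X$ and a smooth connected $F$-scheme $S$, let $(\exp X)(S)$ be the set of non-empty closed subsets $Z\subset S\times X$ whose irreducible components are finite and surjective over $S$. The degree of $Z$ is the sum of the degrees of its components over $S$, and the subsets of degree at most $k$ form $(\exp_k X)(S)$. These are the supports of the non-zero effective finite correspondences \cite{MVW} of degree at most $k$, so taking inverse images makes $\exp_k X$ and $\exp X$ into presheaves.

\begin{theorem}\label{contr}
For every variety $X$, the space $\exp X$ is $\A^1$-contractible.
\end{theorem}

In particular, $\exp X$ is acyclic, integrally, for every cohomology theory representable in $\A^1$-homotopy theory. The main result gives the connectivity of the finite stages for curves.

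\begin{theorem}\label{main}
Let $X$ be a smooth projective curve of genus $g\ge 1$ with a rational point, and let $n\ge 0$. Then $\exp_k X$ is $\A^1$-$n$-connected whenever
$$k\ge (2n+3)g.$$
If the Jacobian of $X$ is simple over $F$, this condition is also necessary.
\end{theorem}

Thus the exact connectivity is known for all elliptic curves and for very general complex curves of each genus. Unlike the topological bound, it depends on the genus. No such theorem holds for all varieties of higher dimension; see Section~3.

The space used in \cite{G} is the \emph{Ran space} $\Ran X\subset \exp X$, which consists of the unions of graphs of morphisms $S\to X$. Each point of $\exp X$ lies in $\Ran X$ after a finite covering of $S$, but the two spaces behave differently. For a projective curve of positive genus, $\Ran X$ is $\A^1$-local and discrete, so the question to ask is whether its Voevodsky motive is trivial.

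\begin{theorem}\label{ran}
Let $\Lambda\subset\Q$ be a subring and let $X$ be a smooth projective curve of genus $g\ge1$ with a rational point. If $(g+1)!$ is invertible in $\Lambda$, then $M(\Ran X)\to\Lambda$ is an isomorphism in $\mathbf{DM}^{\rm eff}(F,\Lambda)$. If it is not invertible, then for each prime $\ell>2g$ there is such a curve over $\Q_\ell$ for which this map is not an isomorphism.
\end{theorem}

The closest earlier work known to me is Elmanto's thesis \cite{E} on motivic versions of Gaitsgory's theorem; no novelty is claimed for acyclicity in \'etale or rational motives. Motivic stability for configuration spaces was studied by Horel and Palmer \cite{HP}. The idempotence argument in Theorems~\ref{contr} and~\ref{ran} is that of \cite[3.4.1]{BD}. Subsets containing a base point are used as in \cite{KS, Mo}, and the resolution in Section~\ref{s:res} is a simplicial form of the inclusion--exclusion for square-free divisors, for which see \cite{VW}.

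\section{The proofs}

A \emph{space} is a simplicial presheaf on smooth $F$-schemes; we describe its values on connected schemes only. Colimits and mapping spaces are meant in the homotopy sense, and cohomology is Nisnevich cohomology. By $F'$ we denote a finitely generated extension of $F$. The following facts can be found in \cite{MV}, \cite[Lemma~6.1.3]{M1} and \cite{M2}; for (b) and (c) see also \cite[\S\S1--2]{Ba}.
\begin{itemize}
\item[(a)] The $\A^1$-localization preserves finite products. For a pointed space $\cX$, the map $\pi_0\cX(F')\to\pi_0^{\A^1}(\cX)(F')$ is onto, and $\cX$ is $\A^1$-connected if the target is a point for all $F'$.
\item[(b)] For $m\ge1$, the Eilenberg--MacLane space $K(\pi_m^{\A^1}\cX,m)$ is $\A^1$-local.
\item[(c)] If $S$ is smooth and $U\subset S$ is open, with complement of codimension at least $c\ge 1$, then $S/U$ is $\A^1$-$(c-1)$-connected. Also, $\A^r-0\simeq\Sigma^{r-1}\mathbb G_m^{\wedge r}$.
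\end{itemize}

\subsection{Proof of Theorem~\ref{contr}}
By (a), the set $\pi_0^{\A^1}(\exp X)(F')$ is a commutative idempotent semigroup under union, generated by the classes of the closed points of $X_{F'}$. Two distinct closed points $x,y$ lie on an integral curve. Lift them to its normalization $C$, and let $\overline C$ be the regular completion of $C$. Since $\overline C-x$ is affine, it has a non-constant regular function $f$ which vanishes at $y$ and equals $1$ on $\overline C-C$.

The curve $f^{-1}(\PP^1-1)$ lies in $C$ and is finite over $\PP^1-1\cong\A^1$. Its image in $\A^1\times X_{F'}$ is a path in $\exp X$ from $\{x\}$ to a subset containing $y$. Hence $[x]=[x]\cup[y]$ and, by symmetry, $[x]=[y]$. It follows from (a) that $\exp X$ is $\A^1$-connected.

Take a closed point $Z_0$ of $X$ as the base point, and let $u$ be the endomorphism of $\pi_m^{\A^1}(\exp X)$, $m\ge 1$, induced by $Z\mapsto Z\cup Z_0$. The identity $Z\cup Z=Z$ gives $\xi=u(\xi)u(\xi)$ for each local section $\xi$. Applying $u$ and using $u\circ u=u$, we get $u(\xi)=1$, and so $\xi=1$. \qed

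\subsection{Depth}
We need a notion of relative connectivity for spaces that are far from connected. For $f\colon A\to B$ and $f'\colon A'\to B'$, write
$$f\pp f'\colon\ (A\times B')\cup_{A\times A'}(B\times A')\to B\times B'.$$
Let $\delta_e$ be the inclusion $\partial\Delta^e\to\Delta^e$ of simplicial sets, so that $\delta_e\pp\delta_{e'}\simeq\delta_{e+e'}$. Consider the maps
$$\delta_e\pp(U\to S),\qquad S\text{ smooth},\quad U\subset S\text{ open},\quad e+\operatorname{codim}(S-U)\ge c.$$
A map has \emph{depth at least $c$} if, after $\A^1$-localization, it lies in the smallest class that contains these maps and the equivalences and is closed under composition, cobase change and colimits of diagrams of maps.

Depth is additive under $\pp$. For the generating maps this holds because the union of $U\times S'$ and $S\times U'$ is the complement of $(S-U)\times(S'-U')$. It extends to all maps, one variable at a time, because $\pp$ respects the three operations.

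Depth also has a cancellation property: if $A\to B$ and the composite $A\to B\to C$ have depth at least $c$, so does $B\to C$. Indeed, this map is the pushout of the maps $B\to B$ and $A\to C$ under the map $A\to B$. Taking $A=\emptyset$, we see that all morphisms of smooth schemes have depth at least $0$.

\begin{lemma}\label{depth}
Let $W=K(\pi,m)$ be $\A^1$-local, where $m\ge0$ and $\pi$ is a sheaf of groups, abelian unless $m=1$. If $f$ has depth at least $m+1$, then the homotopy fibres of $\Map(f,W)$ are empty or contractible, and $\Map(\delta_1\pp f,W)$ is an equivalence. In particular, for abelian $\pi$ the relative cohomology $H^m(f;\pi)$ vanishes.
\end{lemma}

\begin{proof}
The map $\Map(\delta_1\pp f,W)$ is the diagonal of $\Map(f,W)$, and its fibres are the path spaces of the fibres of the latter. So it is enough to prove the first assertion. This is preserved by the three operations, and we need only check it on the generating maps. Taking path spaces $e$ times, we reduce to the following claim: if $S-U$ has codimension at least $c$, the non-empty fibres of $\Map(S,W)\to\Map(U,W)$ have trivial $\pi_i$ for all $i>m-c$, $i\ge 0$.

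This is clear for $c=0$. For $c\ge1$ it holds for the fibre over the base point by (c). If $\pi$ is abelian, all non-empty fibres are equivalent. If $m=1$, the statement about the base point shows that $\pi(S)\to\pi(U)$ is injective, and bijective for $c\ge2$. The same holds for each scheme \'etale over $S$. As torsors are locally trivial, their restriction to $U$ is faithful, and fully faithful for $c\ge 2$, which is the claim.
\end{proof}

From now on $X$ is a smooth projective curve of genus $g\ge1$ with a rational point $o$, and $\Pic=\bigsqcup\Pic^b$ is its Picard scheme. Let $\sigma_b\colon\Sym^{b-1}X\to\Sym^bX$ be the map that adds $o$, with $\Sym^{-1}X=\emptyset$. Write $t^+=\max(t,0)$.

\begin{lemma}\label{sym}
The map $\sigma_b$ has depth at least $(b-g)^+$. If $b\ge 2g$ and $b-g\ge m+2$, then $\Map(\sigma_b,W)$ is an equivalence for each $W$ as in Lemma~\ref{depth}.
\end{lemma}

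\begin{proof}
We may assume that $r=b-g$ is positive. Let $P\subset\Pic^b$ be the open set where $H^1(\cL(-o))=0$, and let $U'\subset \Sym^{b-1}X$ and $U\subset\Sym^bX$ be its inverse images. Over small open sets $T\subset P$, the map $U'\to U$ is the linear inclusion $T\times\PP^{r-1}\to T\times\PP^r$. Since $\PP^{r-1}$ is $\A^1$-equivalent to the complement of a point in $\PP^r$, this inclusion has depth at least $r$. Taking the colimit over a covering of $P$, we see that so does $U'\to U$.

Let $\kappa$ be the canonical class. A divisor in $\Sym^{b-1}X-U'$ is contained in a member of $|\kappa|$, and a divisor in $\Sym^bX-U$ is contained in a member of $|\kappa+o|$. Both systems have dimension $g-1$, so both complements have codimension at least $r$. Cancellation, applied to $U'\to\Sym^{b-1}X\to\Sym^bX$, proves the first statement.

If $b\ge 2g$, then $P=\Pic^b$. In this case $\sigma_b$ is a colimit of cobase changes of the projections $T\times(\A^r-0)\to T$. By (c), these induce equivalences on maps into $W$ when $r-2\ge m$.
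\end{proof}

\subsection{A resolution by symmetric powers}\label{s:res}
Write $E_k=\exp_kX$, with $E_0=\emptyset$. Let $E_k^o\subset E_k$ consist of the subsets containing $o$, and put $G_k=E_{k-1}\cup E_k^o$. Adding the point $o$ gives the vertical maps in the square
\begin{equation}\label{square}
\begin{CD}
G_k @>{\alpha_k}>> E_k\\
@V{\rho_k}VV @VVV\\
E_k^o @>>> E_{k+1}^o.
\end{CD}
\end{equation}
It is a pushout, since the rows are inclusions whose complements correspond bijectively. The map $\rho_k$ is a retraction of the inclusion $E_k^o\to G_k$, and this inclusion is a cobase change of $\beta_{k-1}\colon E_{k-1}^o\to E_{k-1}$.

For a smooth connected $S$, the morphisms $S\to\bigsqcup_b\Sym^bX$ are the effective divisors on $S\times X$ that are finite over $S$. As $S\times X$ is regular, they form the free commutative monoid on the prime divisors finite over $S$. The elements of $(\exp X)(S)$ are the non-zero reduced divisors in this monoid.

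Let $Y(S)$ be the ordered simplicial complex whose simplices are the chains of non-zero divisors in this monoid with
$$D_0<D_1<\dots<D_e\le 2D_0.$$
Pullback of divisors makes $Y$ into a space. All vertices of a simplex have the same support, which gives a map $Y\to\exp X$. Let $Y_k$ be the full subcomplex on the vertices of degree at most $k$, and let $Y_k'\subset Y_k$ be the full subcomplex on those of degree greater than $k/2$.

\begin{lemma}\label{res}
The maps $Y_k'(S)\to Y_k(S)\to E_k(S)$ are homotopy equivalences.
\end{lemma}

\begin{proof}
The part of $Y_k(S)$ with a given support $Z$ is a finite complex. Remove its vertices $D\ne Z$ in order of decreasing degree. When $D$ is removed, its link is the order complex of $\{D' : D\le 2D',\ D'<D\}$. This poset has the least element $\lceil D/2\rceil$, because $D$ is not reduced. Each link is therefore contractible, and the complex is equivalent to the vertex $Z$.

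Alternatively, remove the vertices $D$ of degree at most $k/2$ in order of increasing degree. Now the link is the order complex of $\{D': D<D'\le 2D\}$, which has a greatest element.
\end{proof}

Put $A=2D_0-D_e$ and $B_i=D_i-D_{i-1}$. Then
$$D_0=A+\textstyle\sum B_i,\qquad D_e=A+2\sum B_i,$$
and the simplex is determined by $(A;B_1,\dots,B_e)$. Call the sequence of degrees $\tau=(a;b_1,\dots,b_e)$ its \emph{type}. The simplices of type $\tau$ are represented by $\Sym^aX\times\prod\Sym^{b_i}X$. The support contains $o$ exactly when one of $A,B_1,\dots,B_e$ does. Thus, if their faces and the simplices whose support contains $o$ are already present, attaching the simplices of type $\tau$ is a cobase change of
$$\iota_\tau=\delta_e\pp\sigma_a\pp\sigma_{b_1}\pp\cdots\pp\sigma_{b_e}.$$
By Lemma~\ref{sym}, this map has depth at least
$$c(\tau)=e+(a-g)^++\textstyle\sum(b_i-g)^+.$$

\begin{lemma}\label{cells}
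Up to equivalence, $\alpha_j$ is a composite of cobase changes of maps $\iota_\tau$ with $a+2\sum b_i=j$, and all such types satisfy $c(\tau)\ge (j-g)/2g$. The map $\beta_j$ has depth at least $\lfloor j/2g\rfloor$.
\end{lemma}

\begin{proof}
Let the superscript $o$ denote the part where the support contains $o$. By Lemma~\ref{res}, $\alpha_j$ is equivalent to $Y_{j-1}\cup Y_j^o\to Y_j$. Attach the missing types in order of increasing $e$. For each of them,
$$j=a+2\textstyle\sum b_i\le g+2g\,c(\tau).$$
Similarly, $\beta_j$ is equivalent to $(Y_j')^o\to Y_j'$, and for the types occurring here
$$j/2<a+\textstyle\sum b_i\le g\,(c(\tau)+1).$$
Since $c(\tau)$ is an integer, the second statement follows.
\end{proof}

\subsection{The first half of Theorem~\ref{main}}
Let $k\ge(2n+3)g$. We begin by showing that $E_k$ is $\A^1$-connected. Linearly equivalent effective divisors on $X_{F'}$ of degree at most $k$ have supports joined by a path in $E_k$. For each divisor class $t$ of degree zero, choose an effective divisor $P_t$ in the class $g\cdot o+t$.

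Any $Z\in E_k(F')$ has a multiple whose degree lies between $g+1$ and $k$. This multiple is linearly equivalent to $j\cdot o+P_t$ for some $t$ and some $j\ge1$, and the latter has the same support as $g\cdot o+P_t$. Now
$$g\cdot o+P_t\sim P_{-t}+P_{2t},\qquad 2P_{-t}+P_{2t}\sim 3g\cdot o.$$
The two middle divisors have the same support, and $3g\le k$. So $Z$ is connected to $\{o\}$, and (a) applies.

Suppose that $E_k$ is $\A^1$-$(m-1)$-connected for some $1\le m\le n$. Put $\pi=\pi_m^{\A^1}E_k$ and $W=K(\pi,m)$, which is $\A^1$-local by (b). Call $f$ a \emph{$W$-equivalence} if $\Map(f,W)$ is an equivalence.

Let $j>k$. The types occurring in $\alpha_j$ have $c(\tau)\ge n+2\ge m+2$. If $e\ge1$, then $\iota_\tau\simeq\delta_1\pp f$ with $f$ of depth at least $m+1$, so $\iota_\tau$ is a $W$-equivalence by Lemma~\ref{depth}. If $e=0$, then $\iota_\tau=\sigma_j$ is a $W$-equivalence by Lemma~\ref{sym}. Hence $\alpha_j$ is a $W$-equivalence. By \eqref{square}, so is $E^o_{k+1}\to\bigcup_jE_j^o$. This union is a retract of $\exp X$, so it is $\A^1$-contractible by Theorem~\ref{contr}.

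Next, the inclusion $E_k^o\to G_k$ has depth at least $\lfloor (k-1)/2g\rfloor\ge m+1$. The map $\Map(G_k,W)\to\Map(E_k^o,W)$ therefore has empty or contractible fibres. It also has a section induced by $\rho_k$, so it is an equivalence. Thus $\rho_k$ is a $W$-equivalence, and so is $E_k\to E_{k+1}^o$ by \eqref{square}.

We conclude that the map from $E_k$ to a point is a $W$-equivalence. In particular, the Postnikov map $E_k\to W$ is homotopic to a constant. As it induces an isomorphism on $\pi_m^{\A^1}$, the sheaf $\pi$ is trivial. Induction on $m$ finishes the proof. \qed

\subsection{The second half of Theorem~\ref{main}}
Assume that the Jacobian $J$ of $X$ is simple. We shall detect the failure of connectivity by cohomology with coefficients in \emph{birational sheaves}. These are the $\A^1$-invariant presheaves of abelian groups that take disjoint unions to products and dense open immersions to isomorphisms. Such a presheaf $\cA$ takes each distinguished Nisnevich square over a connected base to a square with two parallel isomorphisms. It is therefore a sheaf without higher cohomology, and all $K(\cA,m)$ are $\A^1$-local. By Lemma~\ref{depth}, a map of depth at least $n+1$ is injective on $\widetilde H^n(-;\cA)$.

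Our examples are built from the set $\Pic(S)$ of morphisms $S\to\Pic$. This set does not change when $S$ is replaced by a dense open subset or by $S\times\A^1$.

Suppose first that $1\le k<g$. Let $\cA(S)$ be the free abelian group on $\Pic(S)$, modulo the morphisms whose image has dimension less than $k$. Send $Z\in E_k(S)$ to the generator given by its divisor class. A divisor of degree less than $k$ gives zero. So does a non-reduced divisor $A+2B$ of degree $k$, since its class factors through $\Sym^aX\times\Sym^bX$ with $a+b<k$. The assignment is therefore compatible with pullback. It vanishes on $\{o\}$ but not on the universal divisor of degree $k$, so $E_k$ is not $\A^1$-connected.

Decreasing $n$ if necessary, we are left with the case
$$(2n+1)g\le k<N=(2n+3)g.$$
For any birational sheaf $\cA$, the maps
\begin{equation}\label{inj}
\widetilde H^n(G_N;\cA)\to\widetilde H^n(E_N^o;\cA)\to\widetilde H^n(E_{k+1}^o;\cA)\to\widetilde H^n(E_k;\cA)
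\end{equation}
are injective. Indeed, Lemma~\ref{cells} shows that $\beta_{N-1}$ and the $\alpha_j$ with $j>k$ have depth at least $n+1$, which takes care of the first two. The cofibre of $E_k\to E^o_{k+1}$ is the cofibre of the retraction $\rho_k$, that is, the suspension of the cofibre of $\beta_{k-1}$. As $\beta_{k-1}$ has depth at least $n$, this suspension has no reduced cohomology in degree $n$. It now suffices to find $\cA$ for which the first group in \eqref{inj} is non-zero.

Put $d=n+1$, so that $N=(2d+1)g$. Let $\cA(S)$ be generated by the symbols $[v_0,\dots,v_d]$ with $v_i\in\Pic(S)$, subject to the following relations:
\begin{itemize}
\item $\sum_i(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_{d+1}]=0$;
\item $[v_0,\dots,v_d]=0$ if one of $2v_0-v_d,\ v_1-v_0,\ \dots,\ v_d-v_{d-1}$ fails to dominate a component of $\Pic$.
\end{itemize}
This is a birational sheaf. Sending a $d$-simplex of $Y(S)$ to the symbol of the divisor classes of its vertices defines a natural cocycle $\gamma$.

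The cocycle $\gamma$ vanishes on $V=Y_{N-1}\cup Y_N^o\simeq G_N$. Indeed, for a $d$-simplex of $V$, either one of $A,B_1,\dots,B_d$ has degree less than $g$, or they all have degree $g$ and one of them contains $o$. In both cases the class of that divisor is not dominant. By Theorem~\ref{contr} and Lemma~\ref{res}, $Y$ is $\A^1$-contractible, so we obtain a class
$$[\gamma]\in H^d(Y,V;\cA)\cong\widetilde H^n(G_N;\cA).$$

We claim that $\gamma$ is non-zero on the universal simplex of type $(g;g,\dots,g)$. It is defined over $S=(\Sym^gX)^{d+1}$, which is birational to $J^{d+1}$. Each $v\in\Pic(S)$ is the sum of a constant and a homomorphism $J^{d+1}\to J$. Let $\langle v\rangle$ be the subspace of $\operatorname{Hom}(J^{d+1},J)\otimes\Q$ spanned by this homomorphism. Since $J$ is simple, $v$ is dominant unless $\langle v\rangle=0$.

Consider the oriented chain complex of the infinite simplex whose vertices are all such subspaces, and send
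$$[v_0,\dots,v_d]\ \longmapsto\ \partial\big(\langle v_0\rangle\wedge\dots\wedge\langle v_d\rangle\big).$$
This respects the first relation because $\partial^2=0$. It respects the second because in that case $\langle v_0\rangle=\langle v_d\rangle$ or $\langle v_{i-1}\rangle=\langle v_i\rangle$ for some $i$. For the universal simplex, the $d+1$ homomorphisms are linearly independent. The vertices are then distinct and the image is non-zero, as claimed.

Finally, let $V^e$ be the union of $V$ with the $e$-skeleton of $Y_N$. The quotient $V^d/V^{d-1}$ is the $d$-fold suspension of a presheaf of pointed sets. So $H^d(V^d,V^{d-1};\cA)$ is the group of natural $d$-cochains on $Y_N$ that vanish on $V$, and $\gamma$ is a non-zero element of it. By Lemma~\ref{cells}, the types attached in $V\to V^{d-1}$ have $c(\tau)\ge d$, whence $H^{d-1}(V^{d-1},V;\cA)=0$. The image of $\gamma$ in $H^d(V^d,V;\cA)$ is therefore non-zero. This image is the restriction of $[\gamma]$, so $[\gamma]\ne0$. \qed

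\subsection{Proof of Theorem~\ref{ran}}
The next lemma is an integral form, for curves, of the nilpotence theorem of Voevodsky \cite{Voe} and Voisin \cite{Voi}. The proof uses a Chern class relation of the kind exploited by Faber \cite{Fa}.

\begin{lemma}\label{nil}
If $z$ is a divisor of degree zero on $X_{F'}$, then $(g+1)!\,z^{\times(g+1)}=0$ in $\CH_0(X_{F'}^{g+1})$.
\end{lemma}

\begin{proof}
For $t\in\Z$, the line bundle $\cL=\mathcal O(g\cdot o+tz)$ has a non-zero section, and this section cannot vanish on a divisor of degree $g+1$. So the vector bundle on $X_{F'}^{g+1}$ with fibre $H^0(\cL|_{x_1+\dots+x_{g+1}})$ has a nowhere vanishing section. It is filtered by the line bundles $p_i^*\cL(-\sum_{j<i}\Delta_{ij})$, where the $p_i$ are the projections and the $\Delta_{ij}$ are the diagonals. The vanishing of its top Chern class reads
$$\prod_{i=1}^{g+1}\Big(t\,p_i^*z+g\,p_i^*o-\sum_{j<i}\Delta_{ij}\Big)=0.$$
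The $(g+1)$-st finite difference of this polynomial in $t$ is $(g+1)!\,z^{\times(g+1)}$.
\end{proof}

We use the following properties of the homology sheaves $H_i$ of motives \cite{MVW}. They vanish if they vanish on all $F'$. Motives of spaces have no homology in negative degrees, and the tensor product of two motives with homology in degrees $\ge m$ has homology in degrees $\ge 2m$. For smooth proper $T$, one has $H_0M(T)(F')=\CH_0(T_{F'})\otimes\Lambda$.

The space $\Ran X$ is the homotopy colimit of the powers $X^I$, over the non-empty finite sets $I$ and the surjections between them \cite{G}. Hence $H_0M(\Ran X)(F')$ is
$$R(F')=\operatorname{colim}_I\ \CH_0(X^I_{F'})\otimes\Lambda.$$
The external product makes this a commutative ring, possibly without unit, in which the classes of rational points are idempotent.

Suppose that $(g+1)!$ is invertible in $\Lambda$. For $x\in X(F')$, the element $z=[x]-[o]$ satisfies $z^3=z$, being a difference of idempotents. It is nilpotent by Lemma~\ref{nil}, so $z=0$. Thus every rational point of $X^I_{F'}$ has class $[o]$. A closed point is the pushforward of a rational point over its residue field, so its class is a multiple of $[o]$. Therefore $R(F')=\Lambda$, and the reduced motive $\widetilde M$ of $\Ran X$ has $H_0=0$.

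Assume that $H_i\widetilde M=0$ for $i<m$, where $m\ge1$. Then $H_m(\widetilde M\otimes\widetilde M)=0$. As in the proof of Theorem~\ref{contr}, the endomorphism $u$ of $H_m\widetilde M$ induced by adding $o$ satisfies $2u=1$ and $u^2=u$. So $H_m\widetilde M=0$, and by induction $\widetilde M=0$.

Conversely, let $p\le g+1$ be a prime that is not invertible in $\Lambda$. Over $\mathbb F_\ell$, take $C_1=\PP^1$, and let $C_2$ be $\PP^1$ with $g-p+1$ pairs of rational points glued into nodes. Form $X_0$ by gluing $C_1$ to $C_2$ transversally along one closed point of degree $p$, and choose smooth rational points $x_i\in C_i$. This is a stable curve of genus $g$ with two marked points. The stack $\overline{\mathcal M}_{g,2}$ is smooth over $\Z$ and its boundary is a relative divisor \cite{Kn}. So $X_0$ lifts, with its marked points, to a curve over $\Z_\ell$ with smooth generic fibre $X$.

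For a closed point $y\in X_0^I$, put $\varphi(y)=\deg y \bmod p$ if $y\in C_1^I$, and $\varphi(y)=0$ otherwise. This function vanishes on the principal divisors of each integral curve in $X_0^I$. If the curve lies in $C_1^I$, that is because principal divisors have degree zero. If it does not, one of its coordinates lies in $C_2$. Each of its points in $C_1^I$ then has a coordinate in $C_1\cap C_2$, and so has degree divisible by $p$.

Thus $\varphi$ is defined on $\CH_0(X_0^I)$, and it is compatible with the diagonals and permutations. So are the specialization maps $\CH_0(X^I)\to\CH_0(X_0^I)$ of \cite[\S20.3]{Fu}. We obtain a homomorphism $R(\Q_\ell)\to\Z/p$ that takes $[x_1]$ to $1$ and $[x_2]$ to $0$. Both classes have degree one, so $R(\Q_\ell)\to\Lambda$ is not injective. \qed

\section{Some remarks}

For a complex projective curve $X$, the presheaf $\exp_kX$ realizes to the classical finite subset space. Indeed, by Lemma~\ref{res} its topological realization is that of $Y_k$. This is a compact polyhedron which maps onto $\exp_k(X(\mathbb C))$, and the fibres are contractible finite complexes by the same lemma. So the realization is $(k-2)$-connected. For a simple Jacobian and $k\ge g$, the $\A^1$-connectivity is only $\lfloor (k-g)/2g\rfloor-1$.

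\medskip

Let $X$ be a complex projective variety with a non-zero holomorphic $2$-form $\omega$. Then no $\exp_kX$ is $\A^1$-connected, although their union is $\A^1$-contractible. This follows by Mumford's method \cite{Mu}. An effective correspondence $D$ from $S$ to $X$ defines, naturally in $S$, a form $D^*\omega$ on a smooth completion of $S$. Let $r$ be the largest integer with $\omega^r\ne0$. Splitting $D$ into graphs over a finite extension of the function field of $S$, we see that $(D^*\omega)^{rk}=0$ when the support of $D$ has degree less than $k$. So $Z\mapsto(Z^*\omega)^{rk}$ is a map from $\exp_kX$ to the birational sheaf of such forms. It vanishes on constant subsets, but not on the tautological subset over $X^k$.

\medskip

The proof of Theorem~\ref{ran} gives $\varphi\big((x_1-x_2)^{\times m}\big)=1$ for all $m$. Hence the primes up to $g+1$ are exactly those that must be inverted in the theorem of Voevodsky and Voisin for pointed curves of genus $g$, even over fields with no real embedding. These examples use non-trivial finite extensions of the ground field. The arguments here do not decide whether the motive of $\Ran X$ is integrally trivial when $F$ is algebraically closed.

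\end{document}
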